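\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\KL}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
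\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\git}{/\!\!/}

\title[Polyhedral divisors of Kazhdan--Lusztig varieties]{Polyhedral divisors of Kazhdan--Lusztig varieties\\ and finiteness of torus quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M15, 14L30, 14L24; Secondary: 14M25, 52B20}

\begin{document}

\begin{abstract}
For each $k$ we construct a smooth projective variety $Y_k$ with a normal crossing divisor which carries the polyhedral divisor of every Kazhdan--Lusztig variety of complexity-$k$, in all ranks and all finite Lie types. In complexity-1 it is the projective line with three points. We also show that in each dimension only finitely many varieties are torus GIT quotients of Schubert, Richardson or projected Richardson varieties. The Cox rings of these varieties in a given complexity come from a finite list by monomial substitutions. All of this follows from a bound, independent of the group, on the valuations that the boundary of a Deodhar torus induces on the field of invariant functions.
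\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Altmann and Hausen~\cite{AH}, a normal affine variety with a torus action of complexity-$k$ is encoded by a \emph{p-divisor}. This consists of a $k$-dimensional variety $Y$, finitely many prime divisors on $Y$, and a polyhedron for each of these divisors. For $k=0$ the base $Y$ is a point, which is why toric varieties are combinatorial objects. For $k>0$ the base and the position of the divisors are geometric data, and in general they vary without restriction.

Donten-Bury, Escobar and Portakal~\cite{DEP} proposed to describe in this language the \emph{Kazhdan--Lusztig varieties} $\KL_{v,w}$, which are the local models of Schubert varieties. They took the first step by determining the weight cone and the complexity of the usual torus action in type~$A$. The complexity is now well understood~\cite{LMP,GH,NPP,MT}. It is also known which Richardson varieties are toric for some torus~\cite{GKSB,BGS}. Much less is known about the geometric part of the p-divisor. The general recipe of~\cite[\S11]{AH} produces a separate base for each pair $(v,w)$. A given complexity contains varieties of arbitrarily large dimension, and the recipe does not compare their bases.

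We show that the geometric part can be chosen once for each complexity. In the following statement the $z_\alpha$ are the root coordinates of the opposite Schubert cell that do not vanish identically on $\KL_{v,w}$. The function $\bar z_\alpha$ is the invariant part of $z_\alpha$, see Section~\ref{sec:pdiv}.

\begin{mainthm}[Theorem~\ref{thm:pdiv}, Theorem~\ref{thm:one}]\label{main:pdiv}
For each $k$ there is a smooth projective rational variety $Y_k$ of dimension $k$, with a simple normal crossing divisor $\partial Y_k$, such that the following holds. Every Kazhdan--Lusztig variety of complexity-$k$, for every complex reductive group, is described by a p-divisor on $Y_k$ of the form
\[
\sum_{S\subseteq \partial Y_k}\Delta_S\otimes S,\qquad
\Delta_S=\{\lambda\mid \langle\lambda,\alpha\rangle+\ord_S(\bar z_\alpha)\ge 0\text{ for all }\alpha\}.
\]
One can take $Y_1=\PP^1$ and $\partial Y_1=\{0,-1,\infty\}$.
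\end{mainthm}

Thus a Kazhdan--Lusztig variety of complexity-$k$ is specified by a lattice and a fixed number of polyhedra, as an affine toric variety is specified by a lattice and a cone.

There is a similar statement for projective varieties. A \emph{projected Richardson variety} is the image of a Richardson variety in a partial flag variety. This class contains all Schubert and Richardson varieties in all $G/P$, and all positroid varieties. Their torus quotients have been computed in particular families, see e.g.~\cite{BKS,KN}.

\begin{mainthm}[Theorem~\ref{thm:git}]\label{main:git}
For each $k$, only finitely many varieties of dimension $k$, up to isomorphism, are GIT quotients $X\git_LT$. Here $X$ ranges over the projected Richardson varieties of all complex reductive groups, $T$ is the maximal torus, and $L$ ranges over all ample linearized line bundles.
\end{mainthm}

The same method bounds the equations of these varieties in Cox coordinates.

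\begin{mainthm}[Theorem~\ref{thm:cox}, Corollary~\ref{cor:open}, Theorem~\ref{thm:one}]\label{main:cox}
Fix $k$.
\begin{enumerate}
\item The Cox rings of all projected Richardson varieties of complexity-$k$ are obtained from finitely many presentations by substituting monomials in disjoint sets of variables, and adjoining free variables. For $k=1$ there is at most one relation, of the form $xx'=\mathsf m_0+\mathsf m_\infty$ with $\mathsf m_0,\mathsf m_\infty$ monomials.
\item Every open Richardson variety of complexity-$k$ is the product of a torus and a variety from a finite list.
\end{enumerate}
\end{mainthm}

The paper is organized as follows. Section~\ref{sec:toric} collects facts on valuations and proves an estimate for linear relations among roots. Section~\ref{sec:brick} contains the main argument. We resolve a Richardson variety by a brick manifold, which contains a dense Deodhar torus, and we attach relations among coroots to the divisors outside this torus. Each of these relations writes one positive coroot as a sum of positive coroots, so its coefficients are at most~$6$. The order of an invariant monomial along the divisor is a skew-symmetric pairing of two relations, and this pairing is bounded in terms of $k$ alone. Hence only finitely many valuations of the field of invariants can occur (Theorem~\ref{thm:bounded}). In Section~\ref{sec:quot} we deduce the finiteness of quotients and Cox rings. Section~\ref{sec:pdiv} treats p-divisors and complexity-1, and shows that Theorem~\ref{main:git} fails for Kac--Moody groups. The set of valuations is explicit. For $k\ge2$ the variety $Y_k$ is not, since its construction uses~\cite{BCHM} and resolution of singularities.

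The closest earlier result that we know is the finiteness of toric quiver varieties in each dimension~\cite{ANSW,DJ}. It applies to those Kazhdan--Lusztig varieties of type $A$ that are affine spaces. For the Grassmannian of planes a polyhedral description was given in~\cite{AHe}. Section~\ref{sec:brick} borrows the Deodhar hypersurfaces and the torus-valued functions from the construction of cluster structures on braid varieties in~\cite{GLSB}, see also~\cite{GLSBS,CGGLSS}, and it uses the $2$-form of Mellit~\cite{Mel}. The qualitative shape of the boundary valuations is what cluster theory predicts, and brick manifolds are shown to be of cluster type in~\cite{BGS}. What is new is the bound in terms of the complexity, and its consequences. Our pairing is modeled on the intersection form of the ribbon surface of~\cite{GLSBS}, whose first Betti number is the complexity~\cite{MT}. The proofs do not use cluster algebras.

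\section{Toric Background}\label{sec:toric}

We work over $\CC$. For a vector $a$ we write $\|a\|=\max|a_i|$.

\subsection{Polyhedral divisors and quotients}

Let a torus $T$ act on a normal variety $X$. The \emph{complexity} is the codimension of a general orbit. We denote by $\bar T$ the quotient of $T$ that acts effectively, and by $M$ its character lattice.

Suppose that $X$ is affine, with weight cone $\sigma^\vee\subseteq M_\QQ$ and dual cone $\sigma$. A \emph{polyhedral divisor} on a smooth projective variety $Y$ is a finite sum $\cD=\sum\Delta_S\otimes S$, where the $S$ are prime divisors and the $\Delta_S$ are rational polyhedra with tail cone $\sigma$. For $u\in\sigma^\vee$ put $\cD(u)=\sum\min\langle\Delta_S,u\rangle\, S$.

\begin{defn}[\cite{AH}]
The polyhedral divisor $\cD$ is a \emph{p-divisor} if $\cD(u)$ is semiample for all $u\in\sigma^\vee$ and big for all $u$ in the interior. It \emph{describes} $X$ if
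$\CC[X]\cong\bigoplus_{u\in\sigma^\vee\cap M}H^0(Y,\cD(u))\,\chi^u$ as $M$-graded algebras.
\end{defn}

For $X$ projective and $L$ an ample linearized line bundle we put $X\git_LT=\Proj\bigoplus_{n\ge0}H^0(X,L^n)^T$. We only consider nonempty quotients.

\subsection{Monomial valuations}

A valuation of a purely transcendental extension $\CC(x_1,\dots,x_d)$ is \emph{monomial in $x_1,\dots,x_d$} if its value on each Laurent polynomial is the minimum of its values on the terms. The following criterion is standard.

\begin{lem}\label{lem:log}
Let $\Gamma$ be a prime divisor on a smooth $d$-dimensional variety with function field $\CC(x_1,\dots,x_d)$. If $\dlog x_1\wedge\dots\wedge\dlog x_d$ has a pole along $\Gamma$, then the pole is simple and $\ord_\Gamma$ is monomial in $x_1,\dots,x_d$.
\end{lem}

\begin{proof}
After an invertible monomial substitution, $\ord_\Gamma x_1=e\ge0$ and $\ord_\Gamma x_i=0$ for $i>1$. If $\pi$ is a local equation of $\Gamma$, the form equals $e\dlog\pi\wedge\dlog x_2\wedge\dots\wedge\dlog x_d$ plus a form regular along $\Gamma$. So the pole is simple, $e>0$, and the restrictions of $x_2,\dots,x_d$ to $\Gamma$ are algebraically independent. The last two facts say that $\ord_\Gamma$ is monomial.
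\end{proof}

We need two kinds of valuations of the field $K=\CC(y_1,\dots,y_k)$.

\begin{defn}\label{def:val}
For $a\in\ZZ^k$ let $\nu_a$ be the monomial valuation with $\nu_a(y_i)=a_i$. For each primitive $c\in\ZZ^k$ fix a basis $c,c_2,\dots,c_k$ of $\ZZ^k$. If $\langle a,c\rangle=0$, let $\nu_{a,c}$ be the valuation that is monomial in $1+y^c,y^{c_2},\dots,y^{c_k}$, with values $1,\langle a,c_2\rangle,\dots,\langle a,c_k\rangle$.
\end{defn}

Note that $\nu_{0,c}$ is the order along the divisor $\{y^c=-1\}$ of $(\CC^*)^k$. For $a\neq 0$ neither $\nu_a$ nor $\nu_{a,c}$ has a center on $(\CC^*)^k$.

\subsection{Relations among roots}

Let $(\beta_l)_{l\in I}$ be a finite, totally ordered family of roots of a finite root system, with repetitions allowed. On each irreducible component we use the usual coordinates and inner product. So the roots of a classical component have the form $\pm e_x\pm e_{x'}$, $\pm e_x$ or $\pm2e_x$, and all squared lengths lie in $\{1,2,4,6\}$. A \emph{relation} is a vector $c\in\QQ^I$ with $\sum c_l\beta_l=0$. A \emph{circuit} is a primitive integral relation with minimal support.

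\begin{lem}\label{lem:basis}
There is an absolute constant $N_0$ with the following property. If the lattice of integral relations has rank $k$, then it has a basis of vectors $c$ with $\|c\|\le kN_0$.
\end{lem}

\begin{proof}
A circuit is supported in one irreducible component. In a classical component the roots are the edges of a signed graph. The support of a circuit is then a balanced cycle, or two unbalanced cycles joined by a path of length $\ge0$, where $\pm e_x$ and $\pm 2e_x$ count as unbalanced cycles~\cite[\S5 and \S8]{Zas}. Its nonzero entries are $\pm1$ or $\pm2$. The five exceptional systems have finitely many circuits. So all circuits satisfy $\|c\|\le N_0$ for an absolute constant $N_0$.

Choose linearly independent circuits $c_1',\dots,c_k'$. The lattice has a basis whose $i$th vector is a combination of $c'_1,\dots,c'_i$ with coefficients in $[0,1]$.
\end{proof}

For two relations $a,c$ define
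\begin{equation}\label{eq:psi}
\psi(a,c)=\frac12\sum_{p,l\in I}\sgn(p-l)\,a_p\,c_l\,(\beta_p,\beta_l).
\end{equation}
This pairing is skew-symmetric. The number of its terms is unbounded, but almost all of them cancel.

\begin{lem}\label{lem:psi}
If the space of relations has dimension $k$, then $|\psi(a,c)|\le 243\,k^2\,\|a\|\,\|c\|$.
\end{lem}

\begin{proof}
The space of relations and the pairing are direct sums over the irreducible components. So we may assume that the root system is irreducible and that $k\ge1$. Delete the indices at which every relation vanishes. In an exceptional type $|I|\le 8+k\le 9k$ and $|(\beta_p,\beta_l)|\le6$, which gives the bound.

In a classical type let $\beta_l(x)$ be the $x$th coordinate of $\beta_l$. Let $\deg x$ be the number of $l$ with $\beta_l(x)\ne0$, and let $V=\{x\mid\deg x>0\}$. A coordinate of degree one would force an entry of every relation to vanish, so $\deg x\ge2$ on $V$. Since $\sum\deg x\le2|I|$ and $|I|\le|V|+k$, we get $\sum_{x\in V}(\deg x-2)\le2k$. Hence
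\[
\sum_{\deg x\ge3}\deg x\le 6k.
\]
Write $\psi=\sum_{x\in V}\psi_x$, where $\psi_x$ is obtained from \eqref{eq:psi} by replacing $(\beta_p,\beta_l)$ with $\beta_p(x)\beta_l(x)$. If $\deg x=2$, then the vectors $(a_l\beta_l(x))_l$ and $(c_l\beta_l(x))_l$ are supported on the same two indices and have sum zero. They are proportional, so $\psi_x(a,c)=0$. For any $x$ we have $|\psi_x(a,c)|\le2(\deg x)^2\|a\|\|c\|$. Summing over the $x$ of degree at least three gives $|\psi(a,c)|\le72k^2\|a\|\|c\|$.
\end{proof}

\section{Torus action on brick manifolds}\label{sec:brick}

\subsection{Background on brick manifolds}\label{sec:background}

The flag varieties of a reductive group and their torus quotients depend only on its root system. So we assume that $G$ is semisimple and simply connected. Fix opposite Borel subgroups $B,B_-$ with $B\cap B_-=T$, and let $U_-$ be the unipotent radical of $B_-$. Let $W$ be the Weyl group and $w_0$ its longest element. For a simple root $\alpha_i$ let $\omega_i$ be the fundamental weight, $P_i\supset B$ the minimal parabolic subgroup, and $\varphi_i\colon SL_2\to G$ the associated homomorphism. Put
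\[
\mathsf x_i(z)=\varphi_i\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
\mathsf y_i(t)=\varphi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
\dot s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $X_w=\overline{BwB/B}$ and $\Omega_v^\circ=B_-vB/B$. For $v\le w$ the Kazhdan--Lusztig (KL) variety, the Richardson variety and the open Richardson variety are
\[
\KL_{v,w}=X_w\cap\Omega_v^\circ,\qquad X_w^v=X_w\cap\overline{\Omega_v^\circ},\qquad \mathring X^v_w=(BwB/B)\cap\Omega^\circ_v.
\]
They are normal and irreducible. The first and the third are open in the second, so all three have the same complexity.

The material of this subsection is known, see~\cite{MR,Esc,GLSB}. We recall it in the form that we need. An \emph{$i$-line} is a fiber of $G/B\to G/P_i$. If $x<xs_i$, then every $i$-line meeting $\Omega^\circ_x\cup\Omega^\circ_{xs_i}$ passes through a point $gB$ with $g\in U_-\dot x$. For any such $g$ the line consists of the points
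\begin{equation}\label{eq:line}
g\,\mathsf y_i(t)B\in\Omega_x^\circ\quad(t\in\CC)\qquad\text{and}\qquad g\,\dot s_iB\in\Omega^\circ_{xs_i}.
\end{equation}
We call the last one the \emph{special point} of the line.

Let $Q=(i_1,\dots,i_m)$ be a word containing a reduced word for $w_0$ as a subword. For $0\le l\le m$ let $\hZ_l$ be the variety of tuples $(F_l,\dots,F_m)$ of points of $G/B$ such that $F_m=w_0B$ and each pair $F_{p-1},F_p$ lies on an $i_p$-line. Then
\[
\hZ:=\hZ_0\to\hZ_1\to\dots\to\hZ_m=\mathrm{pt}
\]
is a tower of $\PP^1$-bundles. It is the Bott--Samelson variety of the reversed word, translated by $w_0$. The bundle $\hZ_{l-1}\to\hZ_l$ has the \emph{diagonal section} $F_{l-1}=F_l$.

\begin{defn}[\cite{Esc}]
The \emph{brick manifold} of $Q$ is $Z=\{F_0=B\}\subseteq\hZ$.
\end{defn}

The group $B_-$ acts on $\hZ$, and the action gives an isomorphism
\begin{equation}\label{eq:product}
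U_-\times Z\cong\{F_0\in\Omega^\circ_{\id}\}\subseteq\hZ .
\end{equation}
Define $v_m=w_0$ and $v_{l-1}=\min(v_l,v_ls_{i_l})$. The assumption on $Q$ gives $v_0=\id$. Put
\[
J=\{l\mid v_{l-1}=v_l\},\qquad \beta_l=v_{l-1}\alpha_{i_l}\quad(1\le l\le m).
\]
Since $v_{l-1}<v_{l-1}s_{i_l}$, \emph{every $\beta_l$ is a positive root}.

Let $\hZ_l^\circ\subseteq\hZ_l$ be the locus where each $F_p$ lies in $\Omega^\circ_{v_p}$ and consecutive points are distinct. By \eqref{eq:line}, we obtain $\hZ^\circ_{l-1}$ from the $\PP^1$-bundle over $\hZ_l^\circ$ by removing the diagonal section and, if $l\in J$, the section of special points. In particular $\hZ_l^\circ$ is open and dense, and $F_l\in\overline{\Omega^\circ_{v_l}}$ on all of $\hZ$. By \eqref{eq:product}, the variety $Z$ is smooth and irreducible, of dimension $|J|$.

Let $\widehat D_l\subset\hZ$ be the preimage of the diagonal section of $\hZ_{l-1}\to\hZ_l$. For $l\in J$ let $\widehat E_l$ be the preimage of the closure of the section of special points. These are distinct $B_-$-stable prime divisors, and their union is $\hZ\setminus\hZ^\circ_0$. Let $D_l$ and $E_l$ be their intersections with $Z$. By \eqref{eq:product} each of them is empty or a prime divisor, the nonempty ones are distinct, and $\sum D_l$ has simple normal crossings. Put
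\[
\mathring Z=Z\setminus\textstyle\bigcup D_l,\qquad Z^\circ=\mathring Z\setminus\bigcup E_l .
\]
These are the \emph{braid variety} and the \emph{Deodhar torus}.

For $t\in\CC^J$ let $\gamma_l=\mathsf y_{i_l}(t_l)$ if $l\in J$, and $\gamma_l=\dot s_{i_l}$ otherwise. Put $g_l=\gamma_1\cdots\gamma_l\in U_-\dot v_l$. By \eqref{eq:line}, the formula $F_l=g_lB$ identifies $\CC^J$ with the open subset of $Z$ where $F_l\in\Omega^\circ_{v_l}$ for all $l$. In this chart $D_l=\{t_l=0\}$ for $l\in J$, and $Z^\circ=(\CC^*)^J$. The function $t_l$ has weight $\beta_l$. So there is an exact sequence
\begin{equation}\label{eq:CM}
0\to C\to\ZZ^J\to M\to0,
\end{equation}
where $C$ is the lattice of integral relations among $(\beta_l)_{l\in J}$. The complexity of $Z$ is the rank of $C$.

\begin{lem}\label{lem:canonical}
The form $\vol=\bigwedge_{l\in J}\dlog t_l$ has divisor $-\sum_{l=1}^m D_l$. The variety $\mathring Z$ is affine, and the Cox ring of $Z$ is finitely generated.
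\end{lem}

\begin{proof}
By~\cite[Prop.~2.2.2]{BK}, the class $K_{\hZ}+\sum\widehat D_l$ is pulled back from $G/B$ by $F_0$. By \eqref{eq:product} there is thus a top form on $Z$ with divisor $-\sum D_l$. It has no zeros or poles on $Z^\circ$, so it is a Laurent monomial times $\vol$. Its poles along the hyperplanes $t_l=0$ are simple, so the monomial is constant.

For the rest we argue as in~\cite{AS}. Each diagonal section is relatively ample, so some divisor $H=\sum h_lD_l$ with all $h_l>0$ is ample. Hence $\mathring Z$ is affine. For small $\varepsilon>0$ the pair $(Z,\sum D_l-\varepsilon H)$ is klt and log Fano. The Cox ring of a $\QQ$-factorial klt log Fano variety is finitely generated~\cite[Cor.~1.3.2]{BCHM}.
\end{proof}

Let $v\le w$, and let $Q$ be a reduced word for $w$ followed by a reduced word for $v^{-1}w_0$. Then $F_{\ell(w)}\colon Z\to X^v_w$ is a resolution of singularities that identifies $\mathring Z$ with $\mathring X_w^v$, see~\cite{Esc} and~\cite[App.~A]{KLS}. Every projected Richardson variety $X$ is normal, and it is the image of some $X^v_w$ such that $\mathring X_w^v$ maps isomorphically onto an open subset~\cite[\S3--4]{KLS}. Therefore
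\begin{equation}\label{eq:model}
\text{there is a birational $T$-equivariant morphism $Z\to X$ that embeds $Z^\circ$ as an open subset.}
\end{equation}

\subsection{Orders of vanishing along the boundary}

The divisors outside the chart $\CC^J$ are the $D_j$ with $j\notin J$ and the $E_j$ with $j\in J$. We now attach a relation to each of them. We identify $\beta_l^\vee$ with $r_l\beta_l$, where $r_l=2/(\beta_l,\beta_l)$.

\begin{prop}\label{prop:orders}
Let $\Gamma$ be a nonempty divisor $D_j$ with $j\notin J$, or a nonempty divisor $E_j$. There is a vector $n\in\ZZ^m$ with the following properties.
\begin{enumerate}
\item We have $n_j=-1$, and $n_l\ge0$ for $l\in J$ with $l<j$. All other entries vanish.
\item We have $\sum_l n_l\beta_l^\vee=0$ and $\|n\|\le6$.
\item For $l\in J$,
\begin{equation}\label{eq:ordt}
\ord_\Gamma t_l=-n_l-\sum_{p<l}n_p(\beta_p^\vee,\beta_l)=n_l+\sum_{p>l}n_p(\beta_p^\vee,\beta_l).
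\end{equation}
\end{enumerate}
In particular $\hat n=(r_ln_l)_l$ is a relation among $(\beta_l)_{l\in J\cup\{j\}}$, and $\ord_\Gamma t^c=\psi(\hat n,c)$ for all $c\in C$.
\end{prop}

\begin{proof}
Let $\cO$ be the local ring of $Z$ along $\Gamma$. Since $SL_2(\cO)\to\PP^1(\cO)$ is surjective, we can choose $q_l\in\varphi_{i_l}(SL_2(\cO))$ such that $h_l=q_1\cdots q_l$ satisfies $F_l=h_lB$. Then $h_l=g_lb_l$ for rational maps $b_l\colon Z\dashrightarrow B$ with $b_0=1$, and
\begin{equation}\label{eq:q}
\gamma_lb_l=b_{l-1}q_l.
\end{equation}
Let $\tau_l$ be the image of $b_l$ in $T$. Fix $l$ and write $i=i_l$. The characters $\omega_{i'}$ with $i'\ne i$ extend to $P_i$ and are trivial on $\gamma_l$ and $q_l$. So $\tau_l=\tau_{l-1}\,\alpha_i^\vee(\mu_l)$, where $\mu_l=\omega_i(b_l)/\omega_i(b_{l-1})$.

Consider the two-dimensional $P_i$-module with weights $\omega_i$ and $\omega_i-\alpha_i$, on which $B$ acts by upper triangular matrices. The lower left entry $\epsilon_l$ of $q_l$ is a local equation of $D_l$. Setting $t_l=1$ for $l\notin J$, we read off from \eqref{eq:q} that
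\begin{equation}\label{eq:eps}
\epsilon_l=t_l\,\mu_l\,\alpha_i(\tau_{l-1}).
\end{equation}
For $l\notin J$ this gives $\tau_l=s_i(\tau_{l-1})\,\alpha_i^\vee(\epsilon_l)$. Put $\xi_l=\mu_l$ for $l\in J$, and $\xi_l=\epsilon_l^{-1}$ for $l\notin J$. In both cases $v_l(\tau_l)=v_{l-1}(\tau_{l-1})\,\beta_l^\vee(\xi_l)$. Together with \eqref{eq:eps} we obtain
\begin{equation}\label{eq:txi}
v_l(\tau_l)=\prod_{p\le l}\beta_p^\vee(\xi_p)\quad\text{for all }l,\qquad
t_l=\epsilon_l\,\xi_l^{-1}\prod_{p<l}\xi_p^{-(\beta_p^\vee,\beta_l)}\quad\text{for }l\in J.
\end{equation}
Define $n_l=\ord_\Gamma\xi_l$.

(1) For $l\notin J$ we have $n_l=-1$ if $\Gamma=D_l$, and $n_l=0$ otherwise. To treat $l\in J$ we pass to $\hZ$. Let $\widehat\Gamma$ be the divisor $\widehat D_j$ or $\widehat E_j$ that cuts out $\Gamma$. Let $f_{l,i}$ be the pullback by $F_l$ of the Pl\"ucker coordinate of the extremal weight $v_l\omega_i$. It is a section of a line bundle on $\hZ_l$ with no zeros on $\hZ_l^\circ$. It is $U_-$-invariant because $F_l\in\overline{\Omega^\circ_{v_l}}$. In the trivialization given by $h_l\in U_-\dot v_lb_l$ it equals $\omega_i(b_l)$ up to a constant. By \eqref{eq:product}, for $l\in J$ and $i=i_l$ we have
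\[
n_l=\ord_{\widehat\Gamma}f_{l,i}-\ord_{\widehat\Gamma}f_{l-1,i}.
\]

The divisor $\widehat\Gamma$ dominates $\hZ_j$, so $\ord_{\widehat\Gamma}f_{p,i}=0$ for $p\ge j$. Hence $n_l=0$ for $l>j$. If $l=j$, then $\Gamma=E_j$. On a general fiber of $\hZ_{j-1}\to\hZ_j$ the section $f_{j-1,i}$ is a linear form whose zero is the special point. So $n_j=-1$.

Finally let $l<j$. Then $\widehat\Gamma$ is the preimage of a prime divisor of $\hZ_l$, with local equation $\pi$. Since $v_{l-1}=v_l$, the section $f_{l,i}$ is the restriction of $f_{l-1,i}$ to the diagonal section of $\hZ_{l-1}\to\hZ_l$. So every power of $\pi$ that divides $f_{l-1,i}$ also divides $f_{l,i}$. This gives $n_l\ge0$.

(2) The sections $f_{m,i}$ have no zeros, so $\tau_m\in T(\cO)$. The first formula in \eqref{eq:txi} gives $\sum n_l\beta^\vee_l=0$. By (1), this writes the positive coroot $\beta_j^\vee$ as a nonnegative integral combination of positive coroots. The coefficient of a simple coroot in a coroot is at most $6$, so $n_l\le6$.

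(3) For $l\in J$ the function $\epsilon_l$ is a unit of $\cO$. So the first equality follows from \eqref{eq:txi}, and the second from (2). Averaging the two expressions gives the last assertion.
\end{proof}

\subsection{The binomial of a Deodhar hypersurface}

For a nonempty divisor $E_j$, the relation $\hat n$ of Proposition~\ref{prop:orders} is supported on $J$. Let $c^{(j)}\in C$ be the primitive vector on its ray. Since $6\hat n$ is integral and $\|\hat n\|\le12$, we have $\|c^{(j)}\|\le72$. The last nonzero entry of $c^{(j)}$ is in position $j$, so these vectors are linearly independent. In particular, the number of nonempty $E_j$ is at most the complexity.

\begin{prop}\label{prop:binomial}
The monomial $t^{c^{(j)}}$ restricts to a nonzero constant on $E_j$.
\end{prop}

\begin{proof}
Its order along $E_j$ is a multiple of $\psi(\hat n,\hat n)=0$. It remains to show that its logarithmic derivative restricts to zero on $E_j$. We identify this restriction with the residue of a regular $2$-form.

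There are regular functions $z_l$ on $\mathring Z$ such that $q_l=\mathsf x_{i_l}(z_l)\dot s_{i_l}$ is an admissible choice in the previous proof. With this choice $\epsilon_l=1$ for all $l$, and $\xi_l=1$ for $l\notin J$. Let $\kappa$ be the invariant form on the Lie algebra of $G$ that induces our inner product. Following~\cite{Mel}, for rational maps $f,g\colon Z\dashrightarrow G$ put $(f|g)=\kappa(f^{-1}df\wedge dg\,g^{-1})$. The invariance of $\kappa$ gives
\[
(f|g)+(fg|h)=(g|h)+(f|gh).
\]
Three kinds of terms vanish.
\begin{itemize}
\item $(g_{l-1}|\gamma_l)=0$, since both $1$-forms take values in the isotropic subspace $\Ad(\dot v_{l-1}^{-1})\operatorname{Lie}U_-$.
\item $(b_{l-1}|q_l)=0$, since $dq_l\,q_l^{-1}$ takes values in the nilradical of $\operatorname{Lie}B$.
\item $(g_m|b_m)=0$, since $g_m\in U_-\dot w_0$, so that $g_m^{-1}dg_m$ takes values in the same nilradical.
\end{itemize}
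Apply the identity to $(g_{l-1},\gamma_l,b_l)$ and to $(g_{l-1},b_{l-1},q_l)$, and use \eqref{eq:q}. We get
\[
(g_l|b_l)-(g_{l-1}|b_{l-1})=(\gamma_l|b_l)+(h_{l-1}|q_l).
\]
Summing over $l$ shows that $\varpi=\sum_{l\in J}(\gamma_l|b_l)$ equals $-\sum_l(h_{l-1}|q_l)$. So $\varpi$ is regular on $\mathring Z$.

Let $l\in J$ and $i=i_l$, and let $\left(\begin{smallmatrix}a&b\\0&a'\end{smallmatrix}\right)$ be the matrix of $b_l$ on the two-dimensional module. The lower right entry of $b_{l-1}q_l$ is zero, so \eqref{eq:q} gives $t_lb+a'=0$. The upper right entry of $db_l\,b_l^{-1}$ is therefore
\[
\frac{b}{a'}\dlog\frac ba=\frac1{t_l}\dlog\bigl(t_l\,\alpha_i(\tau_l)\bigr)=\frac1{t_l}\dlog\xi_l .
\]
The last equality uses \eqref{eq:eps} and $\alpha_i(\tau_l)=\alpha_i(\tau_{l-1})\xi_l^2$. The Chevalley generators for $\pm\alpha_i$ pair to $r_l$ under $\kappa$. Hence
\[
\varpi=\sum_{l\in J}r_l\dlog t_l\wedge\dlog\xi_l .
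\]
The residue of $\varpi$ along $E_j$ is the restriction of the $1$-form
\[
\sum_{l\in J}r_l\bigl(\ord_{E_j}(t_l)\dlog\xi_l-n_l\dlog t_l\bigr).
\]
By \eqref{eq:txi} and the second expression in \eqref{eq:ordt},
\[
-\sum_{l\in J}r_ln_l\dlog t_l=\sum_{p\in J}r_p\Bigl(n_p+\sum_{l>p}n_l(\beta_l^\vee,\beta_p)\Bigr)\dlog\xi_p=\sum_{p\in J}r_p\ord_{E_j}(t_p)\dlog\xi_p .
\]
So this $1$-form equals $-2\sum\hat n_l\dlog t_l$, which is a nonzero multiple of $\dlog t^{c^{(j)}}$. The residue vanishes because $\varpi$ is regular along $E_j$.
\end{proof}

\begin{ex}
Let $G=SL_2$ and $Q=(1,1,1)$. Then $J=\{1,2\}$ and $Z=\PP^1\times\PP^1$, with coordinates $F_1=t_1$ and $F_2=t_1+t_2$. The divisor $D_3=\{F_2=\infty\}$ has $n=(0,1,-1)$, and $t_1,t_2$ have orders $0,-1$ along it. The divisor $E_1$ is empty. The divisor $E_2=\{F_1=\infty\}$ has $n=(1,-1,0)$, and $t_1,t_2$ have orders $-1,-1$ along it. On $E_2$ we have $t_1/t_2=-1$.
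\end{ex}

\subsection{Boundary valuations in fixed complexity}

We can now prove the result on which the rest of the paper depends.

\begin{thm}\label{thm:bounded}
For each $k$ there is a finite set $\cV_k$ of valuations of $K=\CC(y_1,\dots,y_k)$, each of the form $\nu_a$ with $a$ primitive or $\nu_{a,c}$, with the following property. Let $X$ be a brick manifold or a projected Richardson variety of complexity-$k$. Then $X$ has a $T$-stable open subset
\[
X^\circ\cong\bar T\times(\CC^*)^k,
\]
with $T$ acting on the first factor only, such that for every prime divisor $\Gamma\subseteq X\setminus X^\circ$ the restriction of $\ord_\Gamma$ to $K$ is zero or a positive integer multiple of an element of $\cV_k$.
\end{thm}

\begin{proof}
By \eqref{eq:model} we may assume that $X=Z$. We take $X^\circ=Z^\circ$. Choose a basis $c_1,\dots,c_k$ of $C$ as in Lemma~\ref{lem:basis}. Let $\zeta_j$ be the constant of Proposition~\ref{prop:binomial}. The $c^{(j)}$ are linearly independent, so there is a homomorphism $\phi\colon C\to\CC^*$ with $\phi(c^{(j)})\zeta_j=-1$ for all $j$. Put $y_i=\phi(c_i)t^{c_i}$. A splitting of \eqref{eq:CM} gives monomials $\chi^u$ of weight $u\in M$, and thus the product decomposition.

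Let $\Gamma$ be one of the divisors $D_j,E_j$, and let $a=(\ord_\Gamma y_i)_i$. If $\Gamma=D_j$ with $j\in J$, then $a_i$ is the $j$th entry of $c_i$, so $\|a\|\le kN_0$. Otherwise $a_i=\psi(\hat n,c_i)$. The space of relations among $(\beta_l)_{l\in J\cup\{j\}}$ has dimension at most $k+1$, so Lemma~\ref{lem:psi} gives
\[
\|a\|\le243\,(k+1)^2\cdot12\cdot kN_0 .
\]

If $\Gamma=D_j$, then $\ord_\Gamma$ is monomial in the $t_l$ by Lemmas~\ref{lem:canonical} and~\ref{lem:log}. So it restricts to $\nu_a$.

If $\Gamma=E_j$, let $c\in\ZZ^k$ be the coordinate vector of $c^{(j)}$ in our basis. It is primitive, and Cramer's rule gives $\|c\|\le72\,k!\,(kN_0)^{k-1}$. By the choice of $\phi$, the function $1+y^c$ vanishes on $E_j$. Complete $c$ to the basis of $\ZZ^k$ fixed in Definition~\ref{def:val}, and choose a basis of $M$. This gives monomial coordinates $x_1=y^c,x_2,\dots,x_d$ on $Z^\circ$, of which the first $k$ generate $K$. Then
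\[
\dlog(1+x_1)\wedge\dlog x_2\wedge\dots\wedge\dlog x_d=\pm\frac{x_1}{1+x_1}\,\vol .
\]
By Lemma~\ref{lem:canonical} this form has a pole of order $\ord_{E_j}(1+x_1)$ along $E_j$. By Lemma~\ref{lem:log} this order is $1$, and $\ord_{E_j}$ is monomial in $1+x_1,x_2,\dots,x_d$. So it restricts to $\nu_{a,c}$.

The bounds on $a$ and $c$ depend only on $k$, and they define $\cV_k$.
\end{proof}

\begin{cor}\label{cor:open}
For each $k$ there is a finite list of affine varieties such that every braid variety of complexity-$k$ is the product of a torus and a member of the list. In particular this holds for open Richardson varieties.
\end{cor}

\begin{proof}
Let $e\le k$ be the number of nonempty $E_j$. The coordinate ring of the affine variety $\mathring Z$ is spanned by the functions $f\chi^u$ with $f\in\CC[y^{\pm1}]$ and $\ord_{E_j}f+\ord_{E_j}\chi^u\ge0$ for all $j$. The restrictions $\ord_{E_j}|_K$ lie in $\cV_k$, so we may regard them as fixed. It remains to normalize the numbers $\ord_{E_j}\chi^u$.

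Let $o\colon\ZZ^J\to\ZZ^e$ record the orders of a monomial along the $E_j$. With the choices of Proposition~\ref{prop:binomial}, the $\xi_l$ are Laurent monomials in $t$ by \eqref{eq:txi}. So $o$ is surjective by Proposition~\ref{prop:orders}(1). Thus $M$ surjects onto the fixed group $A=\ZZ^e/o(C)$.

Choose a basis of $M$ whose first elements map to a fixed basis of $A/A_{\mathrm{tors}}$, and whose other elements map to $A_{\mathrm{tors}}$. By the Smith normal form we can arrange that at most $e$ of the latter have nonzero image. Then at most $2e$ basis elements have nonzero image, and these images lie in a fixed finite set. Now choose the splitting of \eqref{eq:CM} so that $o$ sends each basis element to a fixed representative of its image, with $0$ representing $0$. The basis elements sent to $0$ split off a torus. There are finitely many possibilities for the other factor.
\end{proof}

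\section{Torus quotients of Richardson varieties}\label{sec:quot}

\subsection{A finite list of rings}\label{sec:rings}

Let $X$ and $X^\circ$ be as in Theorem~\ref{thm:bounded}, and let $\nu_1,\dots,\nu_s$ be the distinct elements of $\cV_k$ that occur for $X$. Let $Y^\circ\subseteq(\CC^*)^k$ be the complement of the divisors $\{y^c=-1\}$ for which $\nu_{0,c}$ is among the $\nu_i$. It is affine and factorial. Define
\[
R=\bigoplus_{a\in\ZZ^s}R_a,\qquad R_a=\{f\in\CC[Y^\circ]\mid \nu_i(f)\ge-a_i\text{ for all }i\}.
\]
The ring $R$, together with the inclusions $R_a\subseteq K$, depends only on the subset $\{\nu_1,\dots,\nu_s\}$ of $\cV_k$. So \emph{only finitely many such rings occur for a given $k$}.

Let $\cG$ be the finite set of prime divisors of $X$ outside $\bar T\times Y^\circ$. Write $\cG=\cG_0\sqcup\dots\sqcup\cG_s$, where $\ord_\Gamma|_K=0$ for $\Gamma\in\cG_0$, and $\ord_\Gamma|_K=m_\Gamma\nu_i$ with $m_\Gamma>0$ for $\Gamma\in\cG_i$, $i\ge1$. For a Weil divisor $H=\sum_{\Gamma\in\cG}h_\Gamma\Gamma$ we view $H^0(X,H)$ as a subspace of $\CC(X)$. If $h_\Gamma\ge0$ for all $\Gamma\in\cG_0$, then
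\begin{equation}\label{eq:sections}
H^0(X,H)^T=R_a,\qquad\text{where } a_i=\min_{\Gamma\in\cG_i}\lfloor h_\Gamma/m_\Gamma\rfloor .
\end{equation}
Otherwise $H^0(X,H)^T=0$. Put $\Theta_i=\sum_{\Gamma\in\cG_i}m_\Gamma\Gamma$ for $i\ge1$.

\begin{lem}\label{lem:fg}
The ring $R$ is finitely generated.
\end{lem}

\begin{proof}
By \eqref{eq:sections}, it is the ring of $T$-invariants of $\bigoplus_aH^0(X,\sum a_i\Theta_i)$. Take $Z\to X$ as in \eqref{eq:model}, and form the multisection ring on $Z$ of the strict transforms of the $\Theta_i$ together with the exceptional divisors. This ring is finitely generated because $\Cox(Z)$ is. It surjects onto $\bigoplus_aH^0(X,\sum a_i\Theta_i)$. Taking torus invariants preserves finite generation.
\end{proof}

For $a\in\ZZ^s$ with $R_a\ne0$ put $Y(a)=\Proj\bigoplus_{n\ge0}R_{na}$. The inclusions $R_{na}\subseteq K$ define a dominant rational map $\rho_a\colon(\CC^*)^k\dashrightarrow Y(a)$.

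\begin{prop}\label{prop:finite}
For a given $k$ there are finitely many pairs $(Y(a),\rho_a)$, up to isomorphism. Every quotient $X\git_LT$, with $X$ as in Theorem~\ref{thm:bounded}, is one of the $Y(a)$.
\end{prop}

\begin{proof}
Fix one of the finitely many rings $R$, and finitely many homogeneous generators of it. The variety $Y(a)$ is the good quotient of the $a$-semistable locus of $\Spec R$ by $(\CC^*)^s$. The map $\rho_a$ is induced by the open subset $Y^\circ\times(\CC^*)^s$ of $\Spec R$. The semistable locus depends only on which sets of degrees of generators contain $a$ in the cone that they span. This proves the first claim.

Replace $L$ by a power that has a nonzero invariant section. Since $Y^\circ$ is factorial, we can divide this section by an element of $K$ so that its divisor $H$ is supported on $\cG$. After taking another power, each $h_\Gamma$ with $\Gamma\notin\cG_0$ is divisible by $m_\Gamma$. Then \eqref{eq:sections} gives $H^0(X,L^n)^T\cong R_{na}$ for all $n\ge0$, compatibly with products.
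\end{proof}

\subsection{Quotients of a given dimension}

A quotient can have dimension smaller than the complexity. In that case it is also a quotient of a smaller variety of the same class.

\begin{thm}\label{thm:git}
For each $k$, only finitely many varieties of dimension $k$, up to isomorphism, have the form $X\git_LT$ with $X$ a projected Richardson variety of a reductive group and $L$ ample.
\end{thm}

\begin{proof}
We may assume that $L$ is very ample. Since the quotient is nonempty, $0$ lies in the convex hull of the weights of $H^0(X,L)$. If it lies in the relative interior, then general orbits are closed in the semistable locus. The dimension of the quotient is then the complexity, and Proposition~\ref{prop:finite} applies.

Otherwise there is a one-parameter subgroup $\lambda$ of $T$ whose weights on $H^0(X,L)$ are nonnegative and not all zero. Let $X'\subsetneq X$ be the common zero locus of the sections of positive weight. The weight zero part of the homogeneous coordinate ring of $X$ is the homogeneous coordinate ring of $X'$. Hence $X'$ is irreducible and $X\git_LT=X'\git_LT$. Moreover, $X'$ is a connected component of the fixed locus of $\lambda$. It is the closure of the set of limits of general points of $X$, in the appropriate direction along $\lambda$. By induction on $\dim X$, it suffices to show that $X'$ is a projected Richardson variety for the centralizer $G^\lambda$.

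Write $X$ as the image of $X_w^v$, and let $X''\subseteq X_w^v$ be the closure of the set of limits of general points. It maps onto $X'$. It is a component of the fixed locus of $\lambda$ in $X^v_w$, by the argument above applied to an ample bundle on $X_w^v$. Each component of the fixed locus in $G/B$ is a complete flag variety of $G^\lambda$. The varieties $X_w$ and $\overline{\Omega_v^\circ}$ meet it in closed sets stable under $B\cap G^\lambda$ and $B_-\cap G^\lambda$, respectively. So $X_w^v$ meets it in a finite union of Richardson varieties of $G^\lambda$, and $X''$ is one of these.
\end{proof}

\subsection{Cox rings}

The next proof is the argument of Hausen and S\"u\ss~\cite{HS}, applied to the rings of Section~\ref{sec:rings}. Let $\mathbf 1_i\in R$ be the function $1$, placed in the degree given by the $i$th basis vector. Let $\Lambda$ be the group generated by $y_1,\dots,y_k$ and by one equation $1+y^c$ for each divisor removed in forming $Y^\circ$. We view $f\in\Lambda$ as a unit of $R$ of degree $(-\nu_i(f))_i$, and put $\bar R=R/(f-1\mid f\in\Lambda)$.

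\begin{thm}\label{thm:cox}
Let $X$ be a brick manifold or a projected Richardson variety of complexity-$k$. Then
\[
\Cox(X)\cong\bar R\,[x_\Gamma\mid\Gamma\in\cG]\Big/\Bigl(\mathbf 1_i-\prod_{\Gamma\in\cG_i}x_\Gamma^{m_\Gamma}\ \Big|\ 1\le i\le s\Bigr).
\]
The ring $\bar R$ is finitely generated, and $(\bar R,\mathbf 1_1,\dots,\mathbf 1_s)$ belongs to a finite list that depends only on $k$.
\end{thm}

\begin{proof}
Let $\cS=\bigoplus_HH^0(X,H)$, where $H$ runs over the divisors supported on $\cG$. Let $x_\Gamma\in\cS$ be the function $1$ in degree $\Gamma$. The variety $\bar T\times Y^\circ$ is factorial, and its units modulo constants form the group $M\times\Lambda$. Hence $\Cox(X)$ is obtained from $\cS$ by setting the homogeneous units $\chi^u$ and $f\in\Lambda$ equal to $1$, see~\cite[\S1.4.2]{ADHL}. Since $\cS=\cS^T\otimes\CC[M]$, setting the $\chi^u$ equal to $1$ gives $\cS^T$.

Every $H$ with nonnegative coefficients on $\cG_0$ is uniquely a sum $\sum a_i\Theta_i+H'$, where $H'$ is effective and no $H'-\Theta_i$ is effective. By \eqref{eq:sections}, the degree $H$ part of $\cS^T$ is $R_a\,x^{H'}$. So $\cS^T$ is a free $R$-module on these monomials $x^{H'}$. The same monomials span the $R$-module $R[x_\Gamma]/(\mathbf 1_i-x^{\Theta_i})$. Therefore the natural map from this ring to $\cS^T$ is an isomorphism. It remains to set the elements of $\Lambda$ equal to~$1$.
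\end{proof}

Fix a presentation of each $\bar R$ with the $\mathbf 1_i$ among the generators. Then $\Cox(X)$ is presented by substituting the monomials $x^{\Theta_i}$ for these generators and adjoining the free variables indexed by $\cG_0$. In particular, the number of relations is bounded in terms of $k$.

\section{Polyhedral divisors of Kazhdan--Lusztig varieties}\label{sec:pdiv}

\subsection{The common base}

Choose finitely many homogeneous generators for each of the rings $R$ of complexity-$k$, and regard them as elements of $K$.

\begin{defn}\label{def:Yk}
Let $Y_k$ be a smooth projective variety with function field $K$, and let $\partial Y_k$ be a simple normal crossing divisor on it, such that
\begin{enumerate}
\item all the maps $\rho_a$ of Proposition~\ref{prop:finite} are morphisms on $Y_k$, and
\item the zeros and poles of all the chosen generators lie in $\partial Y_k$.
\end{enumerate}
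\end{defn}

These are finitely many conditions, so such a pair exists by resolution of singularities. It depends on no group and on no Weyl group elements.

Now let $\KL_{v,w}$ have complexity-$k$, and apply Theorem~\ref{thm:bounded} to $X=X^v_w$. The Deodhar torus $X^\circ$ lies in $\KL_{v,w}$, so
\[
\CC[\KL_{v,w}]=\bigoplus_{u\in\sigma^\vee\cap M}A_u\,\chi^u\qquad\text{with }A_u\subseteq K.
\]
The cell $\Omega_v^\circ$ is an affine space with coordinates $z_\alpha$ of weight $\alpha$, indexed by the roots $\alpha>0$ with $v^{-1}\alpha>0$. In type $A$ one can take the matrix entries $z_{ij}$ of~\cite{DEP}. Let $\Phi_{v,w}$ be the set of $\alpha$ such that $z_\alpha$ is not identically zero on $\KL_{v,w}$. For these $\alpha$ write $z_\alpha=\bar z_\alpha\chi^\alpha$. The Laurent polynomials $\bar z_\alpha\in K$ can be read off from the product $g_{\ell(w)}=\gamma_1\cdots\gamma_{\ell(w)}$.

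\begin{thm}\label{thm:pdiv}
Every KL variety $\KL_{v,w}$ of complexity-$k$ is described by the p-divisor
\[
\cD_{v,w}=\sum_{S\subseteq\partial Y_k}\Delta_S\otimes S,\qquad
\Delta_S=\{\lambda\mid\langle\lambda,\alpha\rangle+\ord_S\bar z_\alpha\ge0\text{ for all }\alpha\in\Phi_{v,w}\},
\]
on $Y_k$, where $S$ runs over the components of $\partial Y_k$.
\end{thm}

\begin{proof}
The set $\Phi_{v,w}$ consists of positive roots and spans the cone $\sigma^\vee$. So each $\Delta_S$ is nonempty and has tail cone $\sigma$. Fix $u\in\sigma^\vee\cap M$.

The complement of $\KL_{v,w}$ in $X$ is the support of an effective Cartier divisor $H_0$, cut out by the product of the Pl\"ucker coordinates of the weights $v\omega_i$. This divisor is supported on $\cG$. The ring $\bigoplus_{n\ge0}A_{nu}$ is finitely generated. Hence for large $b$ we have
\[
A_{nu}=H^0\bigl(X,\,n(\dv\chi^u+bH_0)\bigr)^T\qquad\text{for all }n\ge0.
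\]
Let $u'=Nu$ with $N>0$ sufficiently divisible. By \eqref{eq:sections} there is $a\in\ZZ^s$ with $A_{nu'}=R_{na}$ for all $n\ge0$. We may assume that this graded ring is generated in degree one. We may also assume that the polytope
\[
\Pi=\Bigl\{(e_\alpha)\in\QQ_{\ge0}^{\Phi_{v,w}}\ \Big|\ \sum e_\alpha\alpha=u'\Bigr\}
\]
has integral vertices.

The rational map defined by the space $A_{u'}$ is $\rho_a$, followed by an embedding of $Y(a)$. It is a morphism on $Y_k$ by Definition~\ref{def:Yk}(1). So $A_{u'}$ generates an invertible subsheaf $\cO_{Y_k}(D)$ of $K$, and $D$ is base point free. The space $A_{u'}=R_a$ is spanned by monomials in the generators of $R$. By Definition~\ref{def:Yk}(2), the divisor $D$ is therefore supported on $\partial Y_k$.

The space $A_{u'}$ is also spanned by the monomials $\prod\bar z_\alpha^{e_\alpha}$, where $(e_\alpha)$ is a lattice point of $\Pi$. So the coefficient of $S$ in $D$ is
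\[
-\min_{(e_\alpha)\in\Pi}\sum e_\alpha\ord_S\bar z_\alpha=\min\langle\Delta_S,u'\rangle,
\]
by linear programming duality. Thus $D=N\cD_{v,w}(u)$, and $\cD_{v,w}(u)$ is semiample.

Suppose that $u$ is in the interior of $\sigma^\vee$. Any element of $K$ is a ratio of two elements of some $A_{u_1}$. For large $n$ we have $A_{nu'-u_1}\ne0$, so it is also a ratio of two elements of $A_{nu'}$. Hence $\rho_a$ is birational and $\cD_{v,w}(u)$ is big.

It remains to show that $H^0(Y_k,\cD_{v,w}(u))=A_u$. If $f\in A_u$, then $f^N\in A_{u'}$ is a section of $\cO_{Y_k}(D)$, so $\dv f+\cD_{v,w}(u)\ge0$. Conversely, suppose that $f\in K$ satisfies this inequality, and let $\Gamma$ be any prime divisor of $\KL_{v,w}$. The restriction of $\ord_\Gamma$ to $K$ has a center on $Y_k$. Near this center, $f^N$ is a combination of elements of $A_{u'}$ with regular coefficients. So $\ord_\Gamma(f^N\chi^{u'})\ge0$. Since $\KL_{v,w}$ is normal, $f\chi^u$ is regular and $f\in A_u$.
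\end{proof}

\begin{rem}
The p-divisor $\cD_{v,w}$ need not be minimal. The base of the minimal p-divisor is the normalized closure of the image of $(\CC^*)^k$ in the product of the quotients $\Proj\bigoplus_nA_{nu}$, see~\cite[\S6 and \S8]{AH}. By Proposition~\ref{prop:finite} these bases also form a finite list for each $k$. In type $A$ all $\Delta_S$ are lattice polyhedra, because every maximal independent subset of $\Phi_{v,w}$ is a basis of $M$.
\end{rem}

\subsection{Case $k=1$}

Here all the geometric data are explicit.

\begin{thm}\label{thm:one}
One can take $Y_1=\PP^1$ and $\partial Y_1=\{0,-1,\infty\}$. Moreover:
\begin{enumerate}
\item For every KL variety of complexity-1, the polyhedron $\Delta_{-1}$ equals $\sigma+[0,\lambda]$ for a lattice point $\lambda$, which may be zero.
\item The Cox ring of a brick manifold or projected Richardson variety of complexity-1 is a polynomial ring, or the quotient of a polynomial ring by one relation
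\[
xx'=\mathsf m_0+\mathsf m_\infty .
\]
Here $x,x'$ are variables, and $\mathsf m_0,\mathsf m_\infty$ are monomials in disjoint sets of the other variables.
\end{enumerate}
\end{thm}

\begin{proof}
The set $\cV_1$ consists of the orders at $0$, $\infty$ and $-1$. The first two occur for every $X$, because $y$ has zeros and poles on the projective variety $X$. So each $R_a$ is the space of sections of a divisor on $\PP^1$ supported on these three points. The ring $R$ is generated by $\Lambda$ and the $\mathbf 1_i$, and the conditions of Definition~\ref{def:Yk} hold.

At most one divisor $E_j$ is nonempty. If there is none, then $\bar R=\CC[\mathbf 1_0,\mathbf 1_\infty]$. If there is one, then
\[
\bar R=\CC[\mathbf 1_0,\mathbf 1_\infty,\mathbf 1_{-1}]/(\mathbf 1_{-1}-\mathbf 1_0-\mathbf 1_\infty).
\]
In this case exactly two divisors lie over $-1$, namely $E_j$ and the closure of $\bar T\times\{-1\}$, and both have $m_\Gamma=1$. Now (2) follows from Theorem~\ref{thm:cox}.

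For (1), define $\lambda$ by $\langle\lambda,u\rangle=\ord_{E_j}\chi^u$, and put $\lambda=0$ if all $E_j$ are empty. Both divisors over $-1$ meet $\KL_{v,w}$. So a nonzero space $A_u$ is the space of sections of an integral divisor on $\PP^1$ whose coefficient at $-1$ is $\min(0,\langle\lambda,u\rangle)$. Such a linear system has no base points. By the proof of Theorem~\ref{thm:pdiv}, this gives $\min\langle\Delta_{-1},u\rangle=\min(0,\langle\lambda,u\rangle)$ on $\sigma^\vee$.
\end{proof}

\begin{ex}
All three points can be needed. Let $v=14325$ and $w=45312$ in $S_5$. In the coordinates of~\cite{DEP}, the variety $\KL_{v,w}$ is given by $z_{51}=0$ and
\[
z_{21}z_{54}+z_{31}z_{53}+z_{41}z_{52}=0 .
\]
For $i=2,3,4$ the coordinates $z_{i1}$ and $z_{5,6-i}$ have weights $e_1-e_i$ and $e_i-e_5$. The complexity is $1$, and $\sigma=\{\lambda_1\ge\lambda_i\ge\lambda_5\text{ for }i=2,3,4\}$ in $\QQ^5/\QQ(1,\dots,1)$. After a change of coordinates we have $\bar z_{i1}=\bar z_{54}=1$, $\bar z_{52}=y$ and $\bar z_{53}=-1-y$. With $\varepsilon_i$ the dual basis vectors,
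\[
\Delta_0=\sigma+[0,-\varepsilon_4],\qquad \Delta_{-1}=\sigma+[0,-\varepsilon_3],\qquad \Delta_\infty=\sigma-\varepsilon_5+[0,-\varepsilon_2].
\]
This quadric is factorial and singular, so it is not toric. It therefore has no p-divisor supported on two points of $\PP^1$.
\end{ex}

\subsection{Observations on higher complexity}

The finiteness of the root system is essential, already for $k=2$.

\begin{ex}
Take the Kac--Moody group of rank two whose off-diagonal Cartan entries are $-a$, with $a\ge2$, and let $w=s_1s_2s_1s_2$. The open cell of $X_w$ is $\CC^4$, with weights
\[
\alpha_1,\qquad a\alpha_1+\alpha_2,\qquad (a^2-1)\alpha_1+a\alpha_2,\qquad (a^3-2a)\alpha_1+(a^2-1)\alpha_2 .
\]
Choose a linearization close to the vertex $w$ of the moment polytope, strictly between the directions of the first two weights. A point is semistable exactly when it lies in the open cell, its first coordinate is nonzero, and some other coordinate is nonzero. The quotient is the weighted projective plane $\PP(1,a,a^2-1)$. So infinitely many surfaces are torus quotients of Kac--Moody Schubert varieties of complexity-2.
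\end{ex}

We have not optimized the bounds that define $\cV_k$, and we have not determined which of its subsets occur. This leaves the following problem.

\begin{qu}
Which surfaces occur in Theorem~\ref{thm:git}, and what is the smallest possible pair $(Y_2,\partial Y_2)$?
\end{qu}

\begin{thebibliography}{CGGLSS}

\bibitem[ADHL]{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface, \emph{Cox rings}, Cambridge University Press, 2015.

\bibitem[AH]{AH} K.~Altmann, J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006), 557--607.

\bibitem[AHe]{AHe} K.~Altmann, G.~Hein, \emph{A fansy divisor on $\overline M_{0,n}$}, J. Pure Appl. Algebra 212 (2008), 840--850.

\bibitem[ANSW]{ANSW} K.~Altmann, B.~Nill, S.~Schwentner, I.~Wiesner, \emph{Flow polytopes and the graph of reflexive polytopes}, Discrete Math. 309 (2009), 4992--4999.

\bibitem[AS]{AS} D.~Anderson, A.~Stapledon, \emph{Schubert varieties are log Fano over the integers}, Proc. Amer. Math. Soc. 142 (2014), 409--411.

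\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BGS]{BGS} L.~Bossinger, M.~Gorsky, J.~Simental, \emph{Torus actions on compactified braid varieties and polytopality of subword complexes}, arXiv:2609.12414.

\bibitem[BK]{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BKS]{BKS} S.~Bakshi, S.~S.~Kannan, K.~V.~Subrahmanyam, \emph{Torus quotients of Richardson varieties in the Grassmannian}, arXiv:1901.01043.

\bibitem[CGGLSS]{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen, J.~Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025), 369--479.

\bibitem[DEP]{DEP} M.~Donten-Bury, L.~Escobar, I.~Portakal, \emph{Complexity of the usual torus action on Kazhdan--Lusztig varieties}, arXiv:2111.13540.

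\bibitem[DJ]{DJ} M.~Domokos, D.~Jo\'o, \emph{On the equations and classification of toric quiver varieties}, arXiv:1402.5096.

\bibitem[Esc]{Esc} L.~Escobar, \emph{Brick manifolds and toric varieties of brick polytopes}, Electron. J. Combin. 23 (2016), Paper 2.25.

\bibitem[GH]{GH} Y.~Gao, R.~Hodges, \emph{Orbit structures and complexity in Schubert and Richardson varieties}, preprint.

\bibitem[GKSB]{GKSB} E.~Gorsky, S.~Kim, M.~Sherman-Bennett, \emph{Unexpected toric Richardson varieties}, arXiv:2603.29260.

\bibitem[GLSB]{GLSB} P.~Galashin, T.~Lam, M.~Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, arXiv:2301.07268.

\bibitem[GLSBS]{GLSBS} P.~Galashin, T.~Lam, M.~Sherman-Bennett, D.~Speyer, \emph{Braid variety cluster structures, I: 3D plabic graphs}, arXiv:2210.04778.

\bibitem[HS]{HS} J.~Hausen, H.~S\"u\ss, \emph{The Cox ring of an algebraic variety with torus action}, Adv. Math. 225 (2010), 977--1012.

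\bibitem[KLS]{KLS} A.~Knutson, T.~Lam, D.~Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. 687 (2014), 133--157.

\bibitem[KN]{KN} S.~S.~Kannan, A.~Nayek, \emph{Torus quotients of Richardson varieties in $G_{r,qr+1}$}, arXiv:2310.11091.

\bibitem[LMP]{LMP} E.~Lee, M.~Masuda, S.~Park, \emph{On Schubert varieties of complexity one}, Pacific J. Math. 315 (2021), 419--447.

\bibitem[Mel]{Mel} A.~Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem[MR]{MR} B.~Marsh, K.~Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory 8 (2004), 212--242.

\bibitem[MT]{MT} T.~C.~Martinez, M.~J.~Tyler, \emph{Toric Richardson varieties and slice links}, arXiv:2609.28536.

\bibitem[NPP]{NPP} E.~Neuhaus, I.~Portakal, N.~C.~Paul, \emph{Torus actions on matrix Schubert and Kazhdan--Lusztig varieties, and their links to statistical models}, arXiv:2510.00250.

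\bibitem[Zas]{Zas} T.~Zaslavsky, \emph{Signed graphs}, Discrete Appl. Math. 4 (1982), 47--74.

\end{thebibliography}

\end{document}
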